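# A Short Proof of the Optimality of Sign-of-Innovation Coding of the Wiener Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder watches a Wiener process and sends codewords at times of its choosing, at an average of at most $R$ bits per second. A decoder tracks the process in real time. Guo and Kostina showed that the least long-term mean-square error is $\frac1{6R}$, attained by sending the sign of the innovation (SOI) whenever the innovation reaches $\pm1/\sqrt R$. The difficulty is that the decoder also learns from the encoder's silence, and the existing proof handles this through majorization, real induction and optimal stopping. We give a short proof that needs none of these tools. We measure the error on a circle, where one codeword can reduce the total expected loss by at most an explicit constant. The proof applies to every causal decoder and shows that the optimum over a horizon $T$ lies between $\frac1{6(R+1/T)}$ and $\frac1{6R}$. We also give a short proof of the companion value $\frac5{6R}$ for deterministic sampling.

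**Index Terms:** Causal source coding, event-triggered sampling, remote estimation, Wiener process.

## I. Introduction

### A. System Model

Let $\{W_t\}_{t\ge0}$ be a standard Wiener process, observed by an encoder during $[0,T]$. At causally chosen times $0\le\tau_1\le\dots\le\tau_N\le T$, whose number $N$ may be random, the encoder emits binary codewords $U_i$ of lengths $\ell_i\ge1$. The codewords arrive instantly and without error. From their contents and arrival times, the decoder maintains an estimate $\hat W_t$. We study the tradeoff between the rate constraint

$$\frac1T\,\mathbb E\Big[\sum_{i=1}^N\ell_i\Big]\le R \tag{1}$$

and the mean-square error (MSE) constraint

$$\frac1T\,\mathbb E\int_0^T(W_t-\hat W_t)^2\,dt\le d. \tag{2}$$

### B. Literature Review

Åström and Bernhardsson [3] showed that threshold sampling outperforms periodic sampling of the same average frequency. Rabi et al. [4] and Nar and Başar [5] found optimal sampling times by optimal stopping, and Sun et al. [6] added a random channel delay. These works use a decoder that holds the last sample. For that decoder, Itô's formula turns the MSE into a fourth moment of the increments, which gives a quick route to the constant $\frac16$; see [6], and Fukasawa [7] and Fukasawa and Obłój [8] for the discretization of stochastic integrals and equations.

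Holding the last sample is not optimal for a general sampler, because the absence of a codeword is informative. Luo et al. [9] recently analyzed a sampler of the Wiener process for which exploiting silence lowers the MSE by more than 80%. In discrete time, Hajek et al. [10], Lipsa and Martins [11] and Nayyar et al. [12] optimized the sampler and the estimator jointly by majorization.

The works closest to ours are those of Guo and Kostina [1], [2]. The theorem we reprove is [1, Theorem 1]. Its proof removes the effect of silence by citing [2, Corollary 1.1], and then takes the optimal sampler from [5]. That corollary rests on a structure theorem for optimal samplers of a class of Markov processes, proved by majorization and real induction under regularity assumptions on the sampling times. We know of no shorter proof that covers decoders which use silence.

### C. Contribution

Our contribution is the converse. We bound the squared error below by the squared distance on a circle of circumference $2a$. A Wiener process on a circle forgets its starting point, so the influence of a codeword on this loss fades with time, and its total influence is at most $a^4/6$. Without codewords, the loss averages $a^2/3$ per second. A telescoping sum over the codewords then gives

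$$\mathbb E\int_0^T(W_t-\hat W_t)^2\,dt\ \ge\ \frac{a^2}{3}\,T-\frac{a^4}{6}\,(\mathbb E[N]+1), \tag{3}$$

and it remains to choose $a$. The argument never identifies an optimal sampler or decoder, and it needs no regularity of the sampling times. To our knowledge it is new. The achievability part uses the known fourth-moment identity [6]–[8].

Separately, we reprove the result of [1] on deterministic sampling. We start from the entropy-power recursion familiar from [13], [14], and replace the Schur-convexity and $\Gamma$-convergence analysis of [1] by one scalar inequality.

### D. Paper organization

Section II defines the codes and the distortion-rate functions. Section III states the results and Section IV proves them. Two lemmas are proved in the Appendix. The proof of the main theorem consists of Sections IV-A and IV-B and Appendix A.

### E. Notations

We write $x^i=(x_1,\dots,x_i)$, $s\wedge t=\min(s,t)$ and $\mathbb E[X;A]=\mathbb E[X\mathbf 1_A]$.

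The main theorem uses two textbook facts [15]: the strong Markov property and Dynkin's formula for powers. The latter states that if $B$ is a Wiener process started at $y$, and $\sigma$ is an almost surely finite stopping time such that $|B|$ is bounded by a constant on $[0,\sigma]$, then $\mathbb E[B_\sigma]=y$ and

$$\mathbb E[B_\sigma^k]-y^k=\binom k2\,\mathbb E\int_0^\sigma B_s^{k-2}\,ds,\qquad k=2,3,4. \tag{4}$$

## II. Distortion-Rate Functions

### A. Encoding and decoding policies

Let $\{\mathcal F_t\}$ be a filtration with respect to which $W$ is a Wiener process. It may include randomness used by the encoder.

**Definition 1** ($(R,d,T)$ causal code). A causal code consists of:

(i) a *sampling policy*: stopping times $0=\tau_0\le\tau_1\le\cdots$ with values in $[0,\infty]$, where $N_t$ counts the indices $i\ge1$ with $\tau_i\le t$, and $N=N_T$;

(ii) a *compressing policy*: $\mathcal F_{\tau_i}$-measurable codewords $U_i$ of lengths $\ell_i\ge1$;

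(iii) a *decoding policy*: real Borel functions $g_0,g_1,\dots$, with

$$\hat W_t=g_i(t,U^i,\tau^i),\qquad \tau_i\le t<\tau_{i+1}. \tag{5}$$

It is an $(R,d,T)$ code if (1) and (2) hold.

The decoder in [1] is the minimum MSE estimator

$$\mathbb E[W_t\mid U^i,\tau^i,t<\tau_{i+1}]=\frac{\mathbb E[W_t\mathbf 1\{t<\tau_{i+1}\}\mid U^i,\tau^i]}{\mathbb P[t<\tau_{i+1}\mid U^i,\tau^i]},\qquad \tau_i\le t<\tau_{i+1}. \tag{6}$$

With the convention $0/0=0$, this has the form (5). Thus Definition 1 includes every code of [1].

In [1], the sampling intervals are also required to have finite means and conditional densities. Our converse does not use these conditions. The optimal code satisfies them and uses (6), so our results hold under either definition.

### B. Operational distortion-rate function

**Definition 2.** Let $D_T(R)$ be the infimum of all $d$ for which an $(R,d,T)$ causal code exists. The operational distortion-rate function is

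$$D^{\mathrm{op}}(R)=\limsup_{T\to\infty}D_T(R).$$

### C. Informational distortion-rate function

This subsection is needed only for Theorem 2. For deterministic times $\tau_1,\dots,\tau_N$, put $\tau_{N+1}=T$, $T_i=\tau_{i+1}-\tau_i$ and $X_i=W_{\tau_i}$. Let reproductions $Y_i$ be generated by causal kernels $P_{Y_i|X^i,Y^{i-1}}$, with $X_0=Y_0=0$. The total distortion is

$$J=\sum_{i=0}^N\Big(\frac{T_i^2}2+T_i\,\mathbb E[(X_i-Y_i)^2]\Big).$$

**Definition 3.** $D_{\mathrm{DET}}(R)$ is the limit superior, as $T\to\infty$, of the infimum of $J/T$ over all times and kernels such that

$$N\le RT,\qquad \sum_{i=1}^N I(X^i;Y_i\mid Y^{i-1})\le RT\ \text{ bits}. \tag{7}$$

The first constraint in (7) holds for every binary code. It enters [1] through the requirement that each sample be allotted at least one bit on average.

## III. Main Results

The main theorem is [1, Theorem 1], with finite-horizon bounds added.

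**Theorem 1.** *Let $R>0$. The SOI code is given by*

$$\tau_{i+1}=\inf\big\{t\ge\tau_i:\ |W_t-W_{\tau_i}|\ge1/\sqrt R\big\},\qquad U_{i+1}=\mathbf 1\{W_{\tau_{i+1}}\ge W_{\tau_i}\}, \tag{8}$$

*for $i\ge0$. Under this code, the decoder (6) equals $W_{\tau_i}$ on $[\tau_i,\tau_{i+1})$. For every $T>0$, the SOI code is an $(R,\frac1{6R},T)$ code, and*

$$\frac1{6(R+1/T)}\le D_T(R)\le\frac1{6R}. \tag{9}$$

*Hence the SOI code is optimal, and*

$$D^{\mathrm{op}}(R)=\frac1{6R}.$$

*Proof.* Section IV-B. ∎

The lower bound comes from the next statement, which involves only the number of transmissions. It remains valid if the $U_i$ are real-valued samples.

**Proposition 1.** *Every causal code with $\mathbb E[N]<\infty$ satisfies*

$$\mathbb E\int_0^T(W_t-\hat W_t)^2\,dt\ \ge\ \frac{T^2}{6(\mathbb E[N]+1)}. \tag{10}$$

*Proof.* Section IV-A. ∎

The last result is [1, Theorem 2]. It is independent of the other two.

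**Theorem 2.** *$D_{\mathrm{DET}}(R)=\frac5{6R}$, and uniform sampling with interval $1/R$ attains this value.*

*Proof.* Section IV-C. ∎

## IV. Proofs of the Main Results

### A. Proof of Proposition 1

Fix $a>0$ and define

$$\psi(y)=\min_{k\in\mathbb Z}(y-2ka)^2,\qquad w_s(y)=\mathbb E[\psi(y+W_s)],\qquad m(s)=\max_y w_s(y)-\min_y w_s(y).$$

The function $\psi$ is the $2a$-periodic extension of $y^2$ from $[-a,a]$, and $0\le\psi(y)\le y^2\wedge a^2$. Its average over a period is $a^2/3$. The same is true of $w_s$, which is a mixture of translates of $\psi$. Therefore

$$w_s(y)\ge\frac{a^2}3-m(s)\qquad\text{for all }y. \tag{11}$$

**Lemma 1.** $\displaystyle\int_0^\infty m(s)\,ds=\frac{a^4}6.$

*Proof.* Appendix A. ∎

Fix $t\le T$. Let $G_i=g_i(t,U^i,\tau^i)$, which is what the decoder would output at time $t$ if it heard nothing after the $i$-th codeword. Since $\hat W_t=G_{N_t}$,

$$\psi(W_t-\hat W_t)=\psi(W_t-G_0)+\sum_{i\ge1}\mathbf 1\{\tau_i\le t\}\big[\psi(W_t-G_i)-\psi(W_t-G_{i-1})\big]. \tag{12}$$

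The absolute values of the summands add up to at most $a^2N$, so we may take expectations term by term.

By (11), the first term has expectation $w_t(-G_0)\ge a^2/3-m(t)$.

For the $i$-th summand, condition on $\mathcal F_{\tau_i}$. On $\{\tau_i\le t\}$, both $G_i$ and $G_{i-1}$ are then known, while $W_t-W_{\tau_i}$ is $\mathcal N(0,t-\tau_i)$ by the strong Markov property. The conditional expectation of the bracket is therefore

$$w_{t-\tau_i}(W_{\tau_i}-G_i)-w_{t-\tau_i}(W_{\tau_i}-G_{i-1})\ \ge\ -m(t-\tau_i). \tag{13}$$

Using $y^2\ge\psi(y)$ and $\tau_0=0$, we obtain

$$\mathbb E[(W_t-\hat W_t)^2]\ \ge\ \frac{a^2}3-\mathbb E\sum_{i=0}^N m(t-\tau_i)\,\mathbf 1\{\tau_i\le t\}. \tag{14}$$

Integrate over $t\in[0,T]$. By Lemma 1, each of the $N+1$ terms of the sum has integral at most $a^4/6$. This proves (3), and the choice $a^2=T/(\mathbb E[N]+1)$ gives (10). ∎

### B. Proof of Theorem 1

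*Converse.* Since $\ell_i\ge1$, the constraint (1) implies $\mathbb E[N]\le RT$. Proposition 1 then gives the lower bound in (9).

*Achievability.* Let $a=1/\sqrt R$ and use (8). The sampling intervals are independent copies of the exit time of $W$ from $(-a,a)$, which has a density and has mean $a^2$. By path continuity, $\tau_i\to\infty$ and

$$W_{\tau_i}=a\sum_{j=1}^i(2U_j-1),$$

so the decoder knows $W_{\tau_i}$. Reflecting the path after $\tau_i$ about the level $W_{\tau_i}$ preserves its law, leaves $U^i$ and $\tau^{i+1}$ unchanged, and negates $W_t-W_{\tau_i}$ for $t\ge\tau_i$. Hence (6) equals $W_{\tau_i}$.

Put $\Delta_i=W_{\tau_{i+1}\wedge T}-W_{\tau_i\wedge T}$. Then $|\Delta_i|\le a$ for all $i$, with equality for $0\le i<N$. Apply (4) with $k=2$ and $k=4$ to $B_s=W_{\tau_i+s}-W_{\tau_i}$, stopped at $(\tau_{i+1}\wedge T)-(\tau_i\wedge T)$. Summing over $i\ge0$ gives

$$\mathbb E\sum_i\Delta_i^2=T,\qquad \mathbb E\sum_i\Delta_i^4=6\,\mathbb E\int_0^T(W_t-\hat W_t)^2\,dt. \tag{15}$$

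Since $a^2N\le\sum_i\Delta_i^2$, the first identity gives $\mathbb E[N]\le RT$, which is (1) for one-bit codewords. Since $\Delta_i^4\le a^2\Delta_i^2$, the two identities together give (2) with $d=a^2/6=\frac1{6R}$. This proves (9), and letting $T\to\infty$ completes the proof. ∎

*Remark.* The SOI code explains the choice of $\psi$. Its error never leaves $[-a,a]$, where $\psi(y)=y^2$. Each codeword moves the error from $\pm a$ to $0$, and by Appendix A these points are a maximizer and a minimizer of every $w_s$. Thus (13) holds with equality for the SOI code.

### C. Proof of Theorem 2

Write $u=1/R$ and measure information in nats.

*Converse.* Let $r_i=I(X^i;Y_i\mid Y^{i-1})$, so that $\sum_i r_i\le RT\ln2$. Define

$$D_0=0,\qquad P_i=D_{i-1}+T_{i-1}\ \ (1\le i\le N+1),\qquad D_i=e^{-2r_i}P_i\ \ (1\le i\le N).$$

**Lemma 2.** *$\mathbb E[(X_i-Y_i)^2]\ge D_i$ for $0\le i\le N$.*

*Proof.* Appendix B. ∎

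Since $T_i=P_{i+1}-D_i$, Lemma 2 gives $J\ge\frac12\sum_{i=0}^N(P_{i+1}^2-D_i^2)$. Regrouping the terms,

$$J\ge\frac{P_{N+1}^2}2+\sum_{i=1}^N\frac{P_i^2-D_i^2}2,\qquad T=P_{N+1}+\sum_{i=1}^N(P_i-D_i). \tag{16}$$

For $x>0$, the function

$$\phi(x)=x-\frac{5u}3+\frac{4u^2}{9x}=\frac{(x-u/3)(x-4u/3)}x$$

is negative exactly on $(u/3,4u/3)$. Its integral over any interval is therefore at least its integral over that one, which equals $-\nu$ with $\nu=u^2\big(\frac56-\frac89\ln2\big)>0$. Integrating $\phi$ over $[D_i,P_i]$ gives

$$\frac{P_i^2-D_i^2}2-\frac{5u}3(P_i-D_i)+\frac{8u^2}9\,r_i\ \ge\ -\nu. \tag{17}$$

This also holds trivially if $P_i=0$. Sum (17) over $1\le i\le N$ and add the inequality $\frac12P_{N+1}^2-\frac{5u}3P_{N+1}\ge-\frac{25u^2}{18}$. By (7) and (16),

$$J\ \ge\ \frac{5u}3T-\frac{8u^2}9RT\ln2-\nu RT-\frac{25u^2}{18}\ =\ \frac{5T}{6R}-\frac{25}{18R^2}.$$

*Achievability.* Take $N=\lfloor RT\rfloor$ and $\tau_i=iu$ for $i\le N$. With $v_i=\mathbb E[(X_i-Y_{i-1})^2]$, set

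$$Y_i=Y_{i-1}+\tfrac34(X_i-Y_{i-1})+Z_i,$$

where the $Z_i\sim\mathcal N(0,\frac3{16}v_i)$ are independent of each other and of $W$. The increment $Y_i-Y_{i-1}$ has variance $\frac34v_i$, four times that of $Z_i$. Hence $r_i\le h(Y_i-Y_{i-1})-h(Z_i)=\ln2$, and (7) holds.

Moreover, $\mathbb E[(X_i-Y_i)^2]=v_i/4$, $v_1=u$ and $v_{i+1}=v_i/4+u$, so by induction $v_i/4\le u/3$. As $T_i\le u$ for all $i$, we get $J\le(\frac u2+\frac u3)T=\frac{5T}{6R}$. ∎

## V. Conclusion

The optimality of the SOI code (Theorem 1) follows from a bound on the value of a single transmission: for the loss $\psi$, it is at most $a^4/6$, whatever the codeword contains and however the decoder interprets silence. The proof rests on one telescoping identity and one exit-time computation, and it determines the optimum at every horizon up to a factor $1+\frac1{RT}$. The proof uses the translation invariance of the Wiener process, and we do not claim that it covers the wider class of sources treated in [2].

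## Appendix

### A. Proof of Lemma 1

The function $\psi$ is Lipschitz. Its derivative $\psi'$ is $2a$-periodic and equals $2y$ on $(-a,a)$; we set it to $0$ at odd multiples of $a$. For $s>0$, dominated convergence gives $w_s'(y)=\mathbb E[\psi'(y+W_s)]$. Since $\psi'$ is odd about both $0$ and $a$,

$$\mathbb E[\psi'(W_r)]=\mathbb E[\psi'(a+W_r)]=0\qquad\text{for all }r\ge0. \tag{18}$$

Fix $y\in(0,a)$, let $B_s=y+W_s$, and let $\sigma$ be the exit time of $B$ from $(0,a)$. By (18) and the strong Markov property at $\sigma$, we have $\mathbb E[\psi'(B_s);\sigma\le s]=0$. Therefore

$$w_s'(y)=\mathbb E[2B_s;\ s<\sigma]\ \ge\ 0. \tag{19}$$

Thus $w_s$ is nondecreasing on $[0,a]$. It is also even and $2a$-periodic, so

$$m(s)=w_s(a)-w_s(0)=\int_0^a w_s'(y)\,dy.$$

Because $B_\sigma\in\{0,a\}$, we have $\mathbb E[B_\sigma^3]=a^2\,\mathbb E[B_\sigma]=a^2y$. By (19) and by (4) with $k=3$,

$$\int_0^\infty w_s'(y)\,ds=\mathbb E\int_0^\sigma 2B_s\,ds=\frac23\,(a^2y-y^3).$$

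Integrating over $y\in(0,a)$ and applying Tonelli's theorem gives

$$\int_0^\infty m(s)\,ds=\frac23\Big(\frac{a^4}2-\frac{a^4}4\Big)=\frac{a^4}6.\qquad∎$$

### B. Proof of Lemma 2

Let $\mathsf Q(X|Y)=\frac1{2\pi e}e^{2h(X|Y)}$ denote the conditional entropy power, taken to be $0$ when $h(X|Y)=-\infty$. We use two standard facts [16, Ch. 2]:

- $\mathsf Q(X|Y)\le\mathbb E[(X-\gamma(Y))^2]$ for every measurable $\gamma$.
- If $V\sim\mathcal N(0,v)$ is independent of $(X,Y)$, then $\mathsf Q(X+V|Y)\ge\mathsf Q(X|Y)+v$. This is the conditional entropy power inequality.

By the first fact, it suffices to prove $\mathsf Q(X_i|Y^i)\ge D_i$. We use induction on $i$; the claim is trivial whenever $D_i=0$, and in particular for $i=0$.

By causality, $X_i-X_{i-1}\sim\mathcal N(0,T_{i-1})$ is independent of $(X_{i-1},Y^{i-1})$. The second fact and the induction hypothesis give $\mathsf Q(X_i|Y^{i-1})\ge P_i$. Finally,

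$$h(X_i|Y^i)=h(X_i|Y^{i-1})-I(X_i;Y_i|Y^{i-1})\ge h(X_i|Y^{i-1})-r_i,$$

so $\mathsf Q(X_i|Y^i)\ge e^{-2r_i}P_i=D_i$. ∎
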